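\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Tor{\mathsf{T}}
\newcommand\M{\mathsf{M}}
\newcommand\bC{b^{\mathsf c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{Transition values for odd spectral minimal partitions of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which widths $b$ the partition of the flat torus $(\RR/\ZZ)\times(\RR/b\ZZ)$ into $k$ equal strips minimizes the largest first Dirichlet eigenvalue of the domains. For odd $k$, V.~Bonnaillie-No\"el and C.~L\'ena conjectured in \cite{BonLen17} that this happens exactly when $b\le 2/\sqrt{k^2-1}$, and minimality was known on about half of this range. We prove the conjecture for every odd $k\ge5$. For $k=3$ we prove minimality up to $b=0.68$, the conjectured value being $1/\sqrt2\simeq0.707$. The proof averages the partition over the short circles of the torus and needs no information on the topology of the domains.
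\end{abstract}

\section{Introduction}

\subsection{Motivation}

Few spectral minimal partitions are known explicitly, apart from those formed by the nodal domains of a Laplacian eigenfunction \cite{HelHofTer09}. Non-nodal examples include the minimal $3$-partitions of the sphere \cite{HelHofTer10} and, recently, of the disk \cite{Sun26}. Thin tori provide a family of examples, found by B.~Helffer and T.~Hoffmann-Ostenhof \cite{HelHof14}. Our purpose is to determine how far this family extends.

We write $\Tor(a,b)=(\RR/a\ZZ)\times(\RR/b\ZZ)$. For an open set $D$, $|D|$ is its area and $\lambda_1(D)$ its first Dirichlet eigenvalue.

\begin{defin}
A \emph{$k$-partition} of $\Tor(a,b)$ is a family $\mathcal D=(D_i)_{1\le i\le k}$ of non-empty, connected, pairwise disjoint open sets. Its \emph{energy} is $\Lambda_k(\mathcal D)=\max_i\lambda_1(D_i)$. The infimum of the energy is denoted by $\mathfrak L_k(\Tor(a,b))$, and a partition which attains it is called \emph{minimal}.
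\end{defin}

Minimal partitions exist, and all the domains of a minimal partition have the same first eigenvalue (see \cite{HelHofTer09} and \cite[Theorem 1.2]{BonLen17}).

\subsection{Transition values}

Let $k\ge3$, and let $\mathcal D_k(1,b)$ be the partition of $\Tor(1,b)$ into the strips $\left(\frac{i-1}k,\frac ik\right)\times(\RR/b\ZZ)$. Its energy is $k^2\pi^2$. Stretching the torus in the variable $y$ does not increase any Rayleigh quotient, so that $b\mapsto\mathfrak L_k(\Tor(1,b))$ is non-increasing. This function is also continuous. Hence $\mathcal D_k(1,b)$ is minimal exactly for $b$ in an interval $(0,b_k]$, and $b_k$ is called the \emph{transition value} \cite{BonLen17}.

It is shown in \cite{HelHof14} that $b_k=2/k$ for even $k$, and that $b_k\ge1/k$ for odd $k$. In the odd case, Bonnaillie-No\"el and L\'ena \cite{BonLen17} proved $b_k\ge b_k^{\mathsf S}$, where $b_k^{\mathsf S}>1/k$ is defined by a shape optimization problem in a strip, and they gave an upper bound for $b_k$. With the later estimate of L\'ena \cite{Len16}, the best bounds known to us are
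\[
\frac1{\sqrt{k^2-1/8}}\le b_k^{\mathsf S}<\frac1{\sqrt{k^2-1}}\,,\qquad
b_k^{\mathsf S}\le b_k\le \bC_k:=\frac2{\sqrt{k^2-1}}\,.
\]
The following conjecture is stated in \cite{BonLen17}. According to \cite{Len16}, it originates in a remark of Helffer.

\begin{conj}\label{conjOdd}
For every odd $k\ge3$, $b_k=\bC_k$.
\end{conj}

The earlier lower bounds use antisymmetric functions on a covering of the torus. For $b\le\bC_k$, this method gives $\Lambda_k(\mathcal D)\ge k^2\pi^2$ provided that each domain lifts to two domains of $\Tor(2,b)$ \cite{BonLen17}. A general theory of minimality within such topological classes is developed in \cite{BCCM}. The difficulty lies in the domains which wind around the torus in the long direction.

\subsection{Summary of the results}

Our main result settles Conjecture \ref{conjOdd} for all values of $k$ but one.

\begin{thm}\label{thmMain}
If $k\ge5$ is odd, then $b_k=2/\sqrt{k^2-1}$. Moreover, for $b<b_k$, every minimal $k$-partition of $\Tor(1,b)$ is a translate of $\mathcal D_k(1,b)$, up to sets of zero capacity.
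\end{thm}

For $k=3$ we do not reach the conjectured value $\bC_3\simeq0.707$. We obtain the following bound, to be compared with $b_3^{\mathsf S}<0.354$.

\begin{thm}\label{thmThree}
We have $b_3\ge0.68$.
\end{thm}

The proofs regard a family of functions $u_i\ge0$ with disjoint supports as a map into a tree with $k$ branches, as in \cite{CafLin07}, and use the combinations $u_i-\sum_{l\ne i}u_l$ of \cite{ConTerVer05}. On each vertical circle we split this map into its barycenter and a fluctuation. The formula for the barycenter in such a tree is known, see for instance \cite{Hot13}.

Section \ref{secAverage} introduces this splitting, which already gives $b_k\ge2/k$. In Section \ref{secOdd} we show that, for odd $k$, a partition with energy below $k^2\pi^2$ must have a large fluctuation. Section \ref{secArea} derives estimates from the areas of the domains. In Section \ref{secProofs} we use them to exclude a large fluctuation, which proves both theorems.

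\section{Averaging over the vertical circles}\label{secAverage}

\subsection{Test functions}

In Sections \ref{secAverage}--\ref{secArea} we assume that
\begin{equation}\label{eqHyp}
\mathfrak L_k(\Tor(1,b))<k^2\pi^2 .
\end{equation}
We dilate the torus by $2\pi/b$ and work on $\Tor=\Tor(L,2\pi)$, with the notation
\[
L=\frac{2\pi}b\,,\qquad \omega=\frac\pi L=\frac b2\,,\qquad \lambda=k^2\omega^2\,,\qquad \eta=\lambda-1\,.
\]
Thus $b\le2/k$ means $\eta\le0$, and $b=\bC_k$ means $\eta=\omega^2=1/(k^2-1)$. We denote by $\langle\cdot\rangle$ the mean value in $y$, and by $\M[\cdot]$ the mean value over $\Tor$.

By \eqref{eqHyp}, there is a partition $(D_i)$ of $\Tor$ with $\lambda_1(D_i)<\lambda$ for all $i$. We choose non-negative functions $u_i\in C_c^\infty(D_i)$ with $\M[|\nabla u_i|^2]<\lambda\M[u_i^2]$, and set
\[
\hat u_i=u_i-\sum_{l\ne i}u_l\,,\qquad f_i=\langle u_i\rangle\,,\qquad \hat f_i=\langle\hat u_i\rangle\,.
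\]
For $i\ne j$ we have
\begin{equation}\label{eqPair}
\hat u_i+\hat u_j=-2\sum_{l\ne i,j}u_l\le0\,.
\end{equation}

\begin{lem}\label{lemWeights}
After multiplying the $u_i$ by non-negative constants, not all zero, we can assume that $\max_x\hat f_i(x)$ does not depend on $i$.
\end{lem}

\begin{proof}
For $c$ in the standard simplex of $\RR^k$, let $\alpha_i(c)=\max_x\big(c_if_i-\sum_{l\ne i}c_lf_l\big)$. Let $C_i$ be the closed set where $\alpha_i=\max_l\alpha_l$. If $c_j=0$, then $\alpha_j(c)\le\alpha_i(c)$ for every $i$. Each $c$ therefore belongs to some $C_i$ with $c_i>0$. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM29}, closed sets with this property have a common point.
\end{proof}

We fix such constants, and call $A$ the positive part of the common maximum. Multiplying all the $u_i$ by the same number, we can assume that $A\in\{0,1\}$. The function $U=\sum_iu_i$ satisfies
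\begin{equation}\label{eqU}
\M[|\nabla U|^2]<\lambda\,\M[U^2]\,.
\end{equation}

\subsection{Splitting of the energy}

We define the Lipschitz functions
\[
\beta_i=(\hat f_i)_+\,,\qquad \beta=\sum_i\beta_i\,,\qquad d=\sum_i|u_i-\beta_i|\,.
\]
In the language of trees, $(\beta_i(x))_i$ is the barycenter and $d$ is the distance to it. By \eqref{eqPair}, the open sets $\{\beta_i>0\}$ are disjoint, and
\begin{equation}\label{eqBeta}
0\le\beta\le A\,,\qquad \beta\le|\hat f_i|\quad\mbox{for all }i\,.
\end{equation}
We have $d=|\hat u_i-\hat f_i|$ where $\beta_i>0$, and $d=U$ where $\beta=0$.

\begin{lem}\label{lemSlice}
For each $x$, there are complex numbers $\theta_i$ of modulus one such that the function $v=\sum_i\theta_iu_i(x,\cdot)$ satisfies
\[
\langle v\rangle=\beta\,,\qquad |v-\beta|=d\,,\qquad |v|=U\,,\qquad |\partial_yv|=|\partial_yU|\,.
\]
\end{lem}

\begin{proof}
The last two identities hold for any choice of the $\theta_i$, since the supports are disjoint. If $\beta_i(x)>0$, we take $v=\hat u_i(x,\cdot)$. If $\beta(x)=0$, none of the numbers $f_i(x)$ exceeds the sum of the others. They are then the side lengths of a closed, possibly degenerate, plane polygon, which gives $\sum_i\theta_if_i(x)=0$.
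\end{proof}

In terms of the Fourier coefficients $v_n=\langle ve^{-\mathrm iny}\rangle$, we obtain, for each $x$,
\begin{equation}\label{eqFourier}
\langle d^2\rangle=\langle U^2\rangle-\beta^2=\sum_{n\ne0}|v_n|^2\,,\qquad
\langle(\partial_yU)^2\rangle-\langle d^2\rangle=\sum_{|n|\ge2}(n^2-1)|v_n|^2\,.
\end{equation}
The rest of the proof consists of inequalities between the five non-negative numbers
\[
B=\M[\beta^2],\quad R=\M[d^2],\quad X=\M[(\partial_xU)^2],\quad K=\M[(\partial_xd)^2],\quad P=\M[(\partial_yU)^2]-R\,.
\]
By \eqref{eqFourier}, $\M[U^2]=B+R$, and \eqref{eqU} becomes
\begin{equation}\label{eqMain}
X+P<\lambda B+\eta R\,.
\end{equation}
We also have
\begin{equation}\label{eqKinetic}
X=\M[\beta'^2]+K\,.
\end{equation}
Indeed, $\langle(\partial_xU)^2\rangle=\beta'^2+\langle(\partial_xd)^2\rangle$ for almost every $x$. On $\{\beta_i>0\}$, this is the orthogonal decomposition of $\partial_x\hat u_i$ into its mean and a function of mean zero. On $\{\beta=0\}$, we have $\beta'=0$ and $\partial_xd=\partial_xU$ almost everywhere.

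\subsection{A first bound on the transition value}

We use the device of Modica and Mortola \cite{ModMor77}. Let
\[
\Phi(s)=\frac4\pi\int_0^s\sqrt{(1-t^2)_+}\,dt\,.
\]
This function is odd and non-decreasing. It is concave, hence subadditive, on $[0,\infty)$, and it equals $1$ on $[1,\infty)$. For a Lipschitz function $p$ on $\RR/L\ZZ$ and $\tau>0$, the inequality between arithmetic and geometric means gives
\begin{equation}\label{eqMM}
\M[p'^2]+\tau^2\lambda\,\M[(1-p^2)_+]\ge\frac{\tau k\omega^2}2\int_0^L|(\Phi\circ p)'|\,dx\,.
\end{equation}

\begin{lem}\label{lemKP}
We have $K+P<\eta R$.
\end{lem}

\begin{proof}
By \eqref{eqMain} and \eqref{eqKinetic}, it is enough to prove that $\M[\beta'^2]\ge\lambda B$. This is clear if $A=0$. If $A=1$, then $\beta$ takes the value $1$ in each of the $k$ disjoint open sets $\{\beta_i>0\}$, and vanishes on their boundaries. The total variation of $\Phi\circ\beta$ is thus at least $2k$. Inequality \eqref{eqMM} with $\tau=1$ gives $\M[\beta'^2]+\lambda(1-B)\ge\lambda$.
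\end{proof}

The conclusion of Lemma \ref{lemKP} is impossible when $\eta\le0$. This proves the following.

\begin{prop}\label{propTwoOverK}
For every $k\ge3$, $b_k\ge2/k$.
\end{prop}

\begin{rem}
The same proof applies to the Dirichlet problem on the cylinder $(\RR/\ZZ)\times(0,b)$, which is considered in \cite{BCCM} under a topological constraint. We divide the test functions by $\sin(\pi y/b)$, and take vertical means with respect to $\frac2b\sin^2(\pi y/b)\,dy$. Rayleigh quotients are then shifted by $\pi^2/b^2$, and the inequality $P\ge0$ is replaced by the Poincar\'e inequality for this measure, whose spectral gap is $3\pi^2/b^2$. The partition into $k$ equal rectangles is therefore minimal for $b\le\sqrt3/k$, whatever the parity of $k$.
\end{rem}

\section{The fluctuation for an odd number of domains}\label{secOdd}

When $k$ is odd, we can join the functions $\hat u_i$ with alternating signs to form an antiperiodic function. This function has jumps, which weaken Wirtinger's inequality. However, the same jumps increase the right-hand side of \eqref{eqMM}, and this gain prevails unless $R$ is large.

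\begin{prop}\label{propOdd}
Assume that $k$ is odd, that $0<\eta\le\omega^2$, and that $\rho:=k\omega^2/\eta\ge5$. Then
\begin{equation}\label{eqLarge}
R>\rho\max(A^2,2B)\,,
\end{equation}
and consequently
\begin{equation}\label{eqXsmall}
X+P<\Big(\frac k2+1\Big)\eta R\,.
\end{equation}
\end{prop}

We first record an elementary inequality.

\begin{lem}\label{lemPhi}
If $\sigma\ge5$ and $0\le s\le1$, then $\sigma\Phi(s)\ge2\sqrt{2\sigma}\,s-2s^2$.
\end{lem}

\begin{proof}
On $[0,1]$, $\frac4\pi s-\Phi(s)$ is a power series with non-negative coefficients which starts with $s^3$, and its value at $1$ is $\frac4\pi-1$. Hence $\Phi(s)\ge\frac4\pi s-(\frac4\pi-1)s^2$. It remains to see that the affine function
\[
s\mapsto\sigma\Big(\frac4\pi-\Big(\frac4\pi-1\Big)s\Big)-2\sqrt{2\sigma}+2s
\]
is non-negative on $[0,1]$. At $s=0$ this amounts to $\sigma\ge\pi^2/2$, which holds. At $s=1$ the value is $(\sqrt\sigma-\sqrt2)^2$.
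\end{proof}

\begin{proof}[Proof of Proposition \ref{propOdd}]
Since $\lambda/(2\rho)=k\eta/2$, \eqref{eqXsmall} follows from \eqref{eqMain} and \eqref{eqLarge}. If $A=0$, then $B=0$ and $R=\M[U^2]>0$, so that \eqref{eqLarge} holds. Let $A=1$. We set
\[
\tau=\max(1,2B)\,,\qquad \sigma=\tau\rho\ge5\,,
\]
and assume, for a contradiction, that $R\le\sigma$.

\medskip\noindent\emph{Step 1: the gain.} We choose points $x_i$ with $\hat f_i(x_i)=1$. They are distinct by \eqref{eqPair}, and we number the domains so that $x_1<\dots<x_k<x_1+L$. We put $x_{i+k}=x_i+L$ and read the indices of functions modulo $k$. The difference $\hat f_i-\hat f_{i+1}$ is positive at $x_i$ and negative at $x_{i+1}$. It therefore vanishes at some $a_i\in(x_i,x_{i+1})$, which we choose with $a_{i+k}=a_i+L$. The formula
\[
p=\hat f_i\quad\mbox{on }[a_{i-1},a_i]
\]
defines a periodic Lipschitz function, with $p\le1$ and $p(x_i)=1$. By \eqref{eqPair},
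\begin{equation}\label{eqDip}
s_i:=-\min_{[x_i,x_{i+1}]}p\ \ge\ -p(a_i)=\sum_{l\ne i,i+1}f_l(a_i)\ \ge\ 0\,.
\end{equation}
Let $s=s_1+\dots+s_k$. The total variation of $\Phi\circ p$ over a period is at least $\sum_i2(1+\Phi(s_i))\ge2k+2\Phi(s)$.

We set $B'=\M[\min(p^2,1)]$, so that $B'\ge B$ by \eqref{eqBeta}. As $\tau k\omega^2=\eta\sigma$, inequality \eqref{eqMM} gives
\[
\M[p'^2]\ge\lambda B'+\lambda(\tau-1)\big((\tau+1)B'-\tau\big)+\eta\sigma\Phi(s)\,.
\]
The middle term is non-negative, because $\tau>1$ implies $B'\ge\tau/2$. Thus
\begin{equation}\label{eqGain}
\M[p'^2]\ge\lambda B'+\eta\sigma\Phi(s)\,.
\end{equation}
By the Cauchy--Schwarz inequality, $X\ge\M[p'^2]$. If $s\ge1$, we get $X\ge\lambda B+\eta R$, which contradicts \eqref{eqMain}. Hence $s<1$. In particular $|p|\le1$ and $B'=\M[p^2]$.

\medskip\noindent\emph{Step 2: the loss.} On $\RR\times(\RR/2\pi\ZZ)$ we define
\[
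w=(-1)^i\hat u_i\quad\mbox{for }a_{i-1}<x<a_i\,,\qquad z=\sqrt2\,\langle we^{-\mathrm iy}\rangle\,.
\]
Since $k$ is odd, $z(x+L)=-z(x)$. Derivatives of $w$ and $z$ will be taken on the open intervals $(a_{i-1},a_i)$. There we have $|w|=U$, $|\nabla w|=|\nabla U|$ and $\langle w\rangle=(-1)^ip$.

We expand the real function $w$ in a Fourier series in $y$. The assumption $\eta\le\omega^2$ implies $\lambda\le k^2/(k^2-1)<4$, so that the modes $|n|\ge2$ contribute non-negatively to $\M[|\nabla w|^2-\lambda w^2]$. From \eqref{eqU} and \eqref{eqGain} we deduce
\begin{equation}\label{eqModes}
0>\M[p'^2-\lambda p^2]+\M[|z'|^2-\eta|z|^2]\ge\eta\sigma\Phi(s)+\M[|z'|^2-\eta|z|^2]\,.
\end{equation}
Let $r=\M[|z|^2]^{1/2}$. By Bessel's inequality, $r^2\le\M[U^2]-\M[p^2]\le R\le\sigma$.

By \eqref{eqPair}, the jump of $w$ at $a_i$ is $\pm2\sum_{l\ne i,i+1}u_l(a_i,\cdot)$. By \eqref{eqDip}, the jump $h_i$ of $z$ at $a_i$ satisfies $|h_i|\le2\sqrt2\,s_i$. For $1\le i\le k$, let $\chi_i$ be the $L$-antiperiodic step function equal to $h_i/2$ on $(a_i,a_i+L)$. The function $z-\sum_i\chi_i$ is Lipschitz and antiperiodic, its derivative is $z'$, and $|\sum_i\chi_i|\le\sqrt2\,s$. Wirtinger's inequality for antiperiodic functions gives
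\[
\M[|z'|^2]\ge\omega^2(r-\sqrt2\,s)_+^2\ge\eta\,(r-\sqrt2\,s)_+^2\,.
\]
The expression $r^2-(r-\sqrt2\,s)_+^2$ is non-decreasing in $r$, and $r\le\sqrt\sigma$. Therefore
\[
\M[|z'|^2-\eta|z|^2]\ge-\eta\big(2\sqrt{2\sigma}\,s-2s^2\big)\,.
\]
In view of Lemma \ref{lemPhi}, this contradicts \eqref{eqModes}.
\end{proof}

\section{Area estimates}\label{secArea}

\subsection{A Faber--Krahn inequality}

We use the solution of the isoperimetric problem on flat tori \cite{HowHutMor99}: if $a\ge2\pi$, a region of $\Tor(a,2\pi)$ with area $t\le2\pi^2$ has perimeter at least
\[
I(t)=\min\big(\sqrt{4\pi t},\,4\pi\big)\,.
\]
We pass from this to an eigenvalue bound by rearrangement, as in \cite{BerMey82} and, for small domains of the torus, \cite{Len15}. Let $J_0$ and $J_1$ be the usual Bessel functions and $j_0$ the first positive zero of $J_0$. For $1\le\zeta\le j_0/2$, we set
\[
V(\zeta)=4\pi\Big(1+\frac1\zeta\arctan\frac{J_0(2\zeta)}{J_1(2\zeta)}\Big)\,.
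\]

\begin{lem}\label{lemFK}
Let $a\ge2\pi$, and let $D\subset\Tor(a,2\pi)$ be open, with $0<|D|\le V(\zeta)\le2\pi^2$. Then $\lambda_1(D)\,|D|\ge\zeta^2V(\zeta)$.
\end{lem}

\begin{proof}
We write $V=V(\zeta)$. The $C^1$ function
\[
F(t)=\begin{cases}
J_0\big(\zeta\sqrt{t/\pi}\big)&\mbox{if }t\le4\pi\,,\\[2pt]
J_0(2\zeta)\cos\frac{\zeta(t-4\pi)}{4\pi}-J_1(2\zeta)\sin\frac{\zeta(t-4\pi)}{4\pi}&\mbox{if }t\ge4\pi\,,
\end{cases}
\]
solves $-(I^2F')'=\zeta^2F$. It is positive on $[0,V)$ and vanishes at $V$. It is thus the ground state of this Sturm--Liouville problem, and $\int_0^VI^2\psi'^2\ge\zeta^2\int_0^V\psi^2$ whenever $\psi(V)=0$.

Let $\phi\in C_c^\infty(D)$, and let $\phi_*$ be the decreasing rearrangement of $|\phi|$ on $[0,|D|]$. The coarea formula and the isoperimetric inequality give $\int_D|\nabla\phi|^2\ge\int_0^{|D|}I^2(\phi_*')^2$. We put $\alpha=|D|/V\le1$ and $\psi(t)=\phi_*(\alpha t)$. Since $I(\alpha t)^2\ge\alpha I(t)^2$,
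\[
\int_D|\nabla\phi|^2\ge\int_0^VI^2\psi'^2\ge\zeta^2\int_0^V\psi^2=\frac{\zeta^2}\alpha\int_D\phi^2\,.\qedhere
\]
\end{proof}

We need three values of $\zeta$. The power series of the Bessel functions give
\[
J_0(2)=0.22389\ldots,\quad J_1(2)=0.57672\ldots,\quad J_0(5/\sqrt6)=0.20016\ldots,\quad J_1(5/\sqrt6)=0.57372\ldots,
\]
and therefore
\begin{equation}\label{eqValues}
17.2<V(1)<17.3\,,\qquad 16.6<V\big(\sqrt{25/24}\big)<16.8\,,\qquad V(j_0/2)=4\pi\,.
\end{equation}
In the last case, $\zeta^2V(\zeta)$ is the Euclidean constant $\pi j_0^2>18.16$.

\subsection{Application to the partition}

We now assume that $b\le1$ and $\lambda\le25/24$. Since $\lambda_1(D_i)<25/24$, Lemma \ref{lemFK} and \eqref{eqValues} show that $|D_i|>16.6$ for all $i$. The area of $\Tor$ is $4\pi^2/b$. Hence, for $i\ne j$,
\begin{equation}\label{eqAreas}
|D_i|\le W:=\frac{4\pi^2}b-16.6\,(k-1)\,,\qquad |D_i|+|D_j|\le S:=\frac{4\pi^2}b-16.6\,(k-2)\,.
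\end{equation}

\begin{lem}\label{lemArea}
Let $\zeta$ satisfy $bW\le V(\zeta)\le2\pi^2$, and let $\kappa=\zeta^2V(\zeta)$. Then
\begin{align}
X+b^2(R+P)&\ge\frac{2b\kappa}S\Big(R-\frac P3\Big)\,,\label{eqAreaOne}\\
K+b^2(R+P)&\ge\frac{b\kappa}W\big(\sqrt R-A\big)_+^2\,.\label{eqAreaTwo}
\end{align}
\end{lem}

\begin{proof}
The map $(x,y)\mapsto(bx,y)$ sends $\Tor$ onto $\Tor(2\pi,2\pi)$, and $D_i$ onto a set of area $b|D_i|\le V(\zeta)$. Applying Lemma \ref{lemFK} to this set, we get
\begin{equation}\label{eqStretch}
\M[(\partial_x\phi)^2]+b^2\M[(\partial_y\phi)^2]\ge\frac{b\kappa}{|D_i|}\,\M[\phi^2]\qquad\mbox{for }\phi\in H_0^1(D_i)\,.
\end{equation}

We first take $\phi=u_i$ and sum over $i$. With $q=\sum_iu_i^2/|D_i|$, this gives $X+b^2(R+P)\ge b\kappa\,\M[q]$. To bound $\M[q]$ from below, we fix $x$ and consider the function $v$ of Lemma \ref{lemSlice}. We claim that
\[
|v(y)-v(y+\pi)|^2\le S\,\big(q(x,y)+q(x,y+\pi)\big)\,.
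\]
If the two points lie in different domains, this follows from the Cauchy--Schwarz inequality and \eqref{eqAreas}. Otherwise the two values of $v$ have the same argument, or one of them is zero. The left-hand side is then at most $U(x,y)^2+U(x,y+\pi)^2$, and the claim follows from $|D_i|\le S$. Taking the mean in $y$ and using \eqref{eqFourier}, we find
\[
\frac S2\langle q\rangle\ge\sum_{n\ \mathrm{odd}}|v_n|^2\ge\langle d^2\rangle-\frac13\Big(\langle(\partial_yU)^2\rangle-\langle d^2\rangle\Big)\,.
\]
Thus $\M[q]\ge\frac2S(R-P/3)$, which proves \eqref{eqAreaOne}.

Next, let $\phi=(d-A)_+$. Where $U=0$, we have $d=\beta\le A$. So $\phi$ is a sum of Lipschitz functions with compact supports in the $D_i$, and we can apply \eqref{eqStretch} to each of them. Almost everywhere, $|\partial_x\phi|\le|\partial_xd|$ and, by Lemma \ref{lemSlice}, $|\partial_y\phi|\le|\partial_yU|$. Finally, $d\le\phi+A$ implies $\M[\phi^2]^{1/2}\ge\sqrt R-A$. This proves \eqref{eqAreaTwo}.
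\end{proof}

\section{Proofs of the theorems}\label{secProofs}

The next lemma combines the two previous sections.

\begin{lem}\label{lemCriterion}
Let $k$ be odd, $0<\eta\le\min(\omega^2,1/24)$ and $k\omega^2/\eta\ge5$. Let $\zeta$ and $\kappa$ be as in Lemma \ref{lemArea}, and put $\gamma=b^2+(\frac k2+1)\eta$. If
\[
\frac{2b\kappa}S\ge\gamma\qquad\mbox{and}\qquad b^2+\frac\gamma3\le1\,,
\]
then $\mathcal D_k(1,b)$ is minimal.
\end{lem}

\begin{proof}
Otherwise \eqref{eqHyp} holds. Lemma \ref{lemKP} gives $R-P/3\ge0$, so that \eqref{eqAreaOne} implies $X+b^2(R+P)\ge\gamma(R-P/3)$. It follows that
\[
X+P\ge X+\Big(b^2+\frac\gamma3\Big)P\ge\Big(\frac k2+1\Big)\eta R\,,
\]
in contradiction with \eqref{eqXsmall}.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

Let $k\ge5$ be odd and $b=\bC_k$. Then $\eta=\omega^2=b^2/4\le1/24$ and $\rho=k$. Moreover,
\[
bW=4\pi^2-33.2\sqrt{\frac{k-1}{k+1}}\,,\qquad bS=4\pi^2-33.2\,\frac{k-2}{\sqrt{k^2-1}}\,.
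\]
The first quantity decreases with $k$, and is less than $12.4<4\pi$ for $k=5$. We can therefore take $\zeta=j_0/2$ and $\kappa=\pi j_0^2$. To prove that $\mathcal D_k(1,b)$ is minimal, we distinguish two cases.

\medskip\noindent\emph{The case $5\le k\le19$.} We apply Lemma \ref{lemCriterion}, with $\gamma=b^2(k+10)/8$. The second condition holds, since $b^2+\gamma/3=(k+34)/(6(k^2-1))<1$. The first one reads
\[
(k+10)\,bS\le16\pi j_0^2\,,
\]
and the right-hand side is larger than $290$. For $k=5$, $bS<19.2$, so that the left-hand side is less than $288$. For $7\le k\le19$, it is at most $(k+10)(6.28+66.4/k)$. This is a convex function of $k$, which is less than $269$ at $k=7$ and less than $284$ at $k=19$.

\medskip\noindent\emph{The case $k\ge21$.} Here $bW<8$. Let us assume \eqref{eqHyp}. By \eqref{eqLarge}, $A<\sqrt{R/21}$. Lemma \ref{lemKP} and \eqref{eqAreaTwo} then give
\[
\frac54\,b^2R>K+b^2(R+P)\ge\frac{\pi j_0^2}8\Big(1-\frac1{\sqrt{21}}\Big)^2b^2R>1.38\,b^2R\,,
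\]
which is absurd. We have proved that $b_k\ge\bC_k$ in both cases.

\medskip\noindent\emph{The upper bound.} The inequality $b_k\le\bC_k$ is due to \cite{BonLen17}. We include a direct proof, based on the partitions displayed there for $k=3$ and $k=5$. For $b=\bC_k$, the map
\[
(x,y)\mapsto(t_1,t_2)=\Big(\frac{k+1}2\,x+\frac yb\,,\ \frac{k-1}2\,x-\frac yb\Big)
\]
is a $k$-sheeted covering of $\RR^2/\ZZ^2$ by $\Tor(1,b)$. The preimage of the open unit square has $k$ components. On each of them, the function
\[
2\sin(\pi t_1)\sin(\pi t_2)=\cos(\pi x+2\pi y/b)-\cos(k\pi x)
\]
is a Dirichlet eigenfunction of constant sign, with eigenvalue $k^2\pi^2$. Since it depends on $y$, stretching the torus to a width $b'>b$ strictly lowers its Rayleigh quotient. Hence $\mathfrak L_k(\Tor(1,b'))<k^2\pi^2$.

\medskip\noindent\emph{Uniqueness.} Let $b<b_k$, and let $(D_i)$ be a minimal partition of $\Tor(1,b)$, with non-negative ground states $\varphi_i$. Stretching it to the width $b_k$ produces a partition with energy at most $k^2\pi^2$. This partition is minimal, so all its domains have first eigenvalue $k^2\pi^2$. The stretching has thus lowered none of the Rayleigh quotients of the $\varphi_i$, which means that $\partial_y\varphi_i=0$. The $\varphi_i$ are then functions on $\RR/\ZZ$, with disjoint positivity sets and Rayleigh quotients $k^2\pi^2$. Each positivity set contains an interval of length at least $1/k$, and is therefore an interval of length $1/k$. Each $D_i$ is contained in the corresponding strip and has the same first eigenvalue, so they differ by a set of zero capacity. \qed

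\subsection{Proof of Theorem \ref{thmThree}}

Let $k=3$ and $b=0.68$. Then $\omega^2=0.1156$, $\eta=0.0404<1/24$ and $k\omega^2/\eta>5$. We have $bW<16.91$ and $S<41.46$. By \eqref{eqValues}, we can take $\zeta=1$, for which $\kappa>17.2$. Then
\[
\frac{2b\kappa}S>0.564>0.5634=\gamma\,,\qquad b^2+\frac\gamma3<0.66\,,
\]
and Lemma \ref{lemCriterion} applies. \qed

\begin{rem}
For $k=3$ and $b=\bC_3$ we have $\rho=3$, so that Proposition \ref{propOdd} does not apply, and the area estimates are also too weak. The equality $b_3=1/\sqrt2$ is the only part of Conjecture \ref{conjOdd} which remains open.
\end{rem}

\end{document}
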